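\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\g}{\mathfrak g}
\title{\large\bf ON THE ROOTS OF THE EHRHART AND $h^*$-POLYNOMIALS OF THE BIRKHOFF POLYTOPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of $n\times n$ magic squares with a given line sum is the Ehrhart polynomial of the Birkhoff polytope. Computations for small $n$ suggested that all its roots have negative real part, and this was proposed as a route to Stanley's conjecture that its coefficients are positive. We show that it fails for every sufficiently large $n$. We also prove that the $h^*$-polynomial of the Birkhoff polytope has only real and simple roots for every sufficiently large $n$, although this is false for $n=3,4$. Its coefficients are then log-concave, which strengthens the unimodality theorem of Athanasiadis. Both proofs combine the reflection symmetry given by Ehrhart--Macdonald reciprocity with estimates for contour integrals.
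\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{History and main results}

We let $H_n(t)$ denote the number of $n\times n$ magic squares with line sum $t$, namely matrices of non-negative integers in which every line (row or column) sums to $t$. These are the lattice points in the $t$-th dilate of the Birkhoff polytope $\mathcal B_n$ of doubly stochastic matrices, an integral polytope of dimension $d=(n-1)^2$. We define the Ehrhart series and the $h^*$-polynomial of $\mathcal B_n$ by:
\[
E_n(z)=\sum_{t\ge0}H_n(t)z^t=\frac{h_n^*(z)}{(1-z)^{d+1}}.
\]

Stanley \cite{Stanley} and Ehrhart \cite{Ehrhart} proved that $H_n$ is a polynomial of degree $d$ which vanishes at $-1,\dots,-(n-1)$, and that its roots are symmetric about $-n/2$. Its values are also moments of the coefficients of the characteristic polynomial of a large random unitary matrix \cite{DG}. It was computed for $n\le9$ by Beck and Pixton \cite{BP}, and recently for $n\le14$ by Jiang, Xin, Zhang and Zhong \cite{JXZZ}. For large $n$, Canfield and McKay \cite{CM} estimated $H_n(t)$ at integers $t$ which are not too small, and Liu and Tang \cite{LT} proved a conjecture of Stanley on the leading coefficients.

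Much less is known about the remaining roots of $H_n$, which are plotted in \cite{BDDPS}. For example:
\[
H_3(t)=\tfrac18(t+1)(t+2)(t^2+3t+4).
\]
Stanley conjectured that all coefficients of $H_n$ are positive. Liu \cite{Liu} observed that for $n\le9$ every root has negative real part, and suggested attacking the conjecture by proving this for all $n$. Our first result settles this question in the negative.

\begin{thm}\label{MainH}
For all sufficiently large $n$, the polynomial $H_n$ has a root with positive real part, and a root with real part less than $-n$.
\end{thm}

Stanley also conjectured that the coefficients of $h_n^*$ are unimodal. This was proven by Athanasiadis \cite{Ath} and generalised by Bruns and R\"omer \cite{BR}. The next property in the usual hierarchy is log-concavity, see \cite{Brenti,FH} for the general problem. To our knowledge it was not known for any infinite family of Birkhoff polytopes. The first examples seem to rule out the still stronger property of being real-rooted, since
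\[
h_3^*(z)=1+z+z^2,\qquad h_4^*(z)=(1+z)^2(1+12z+62z^2+12z^3+z^4)
\]
have two and four non-real roots respectively. Here too the small cases are misleading.

\begin{thm}\label{Mainh}
For all sufficiently large $n$, the $(n-1)(n-2)$ roots of $h_n^*$ are real, negative and simple. In particular, its coefficients are strictly log-concave, and it is $\gamma$-positive: with $D=\binom{n-1}2$ we have $h_n^*(z)=\sum_{j=0}^D\gamma_jz^j(1+z)^{2D-2j}$ where all $\gamma_j>0$.
\end{thm}

\begin{rmk}
We do not compute the threshold in either theorem, so log-concavity is left open for finitely many $n$. Theorem \ref{MainH} does not decide Stanley's positivity conjecture.
\end{rmk}

\subsection{Strategy of proof and connections}

Assiotis, Eriksson and Ni \cite{AEN} study the roots of certain random matrix moments by combining Ehrhart--Macdonald reciprocity with a translation between the interior lattice points of one dilate and all lattice points of a smaller one. As they note, magic squares are the model for this argument. It produces integer roots and a reflection symmetry, and we use these to reach the other roots.

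For Theorem \ref{MainH} we write $H_n$ as a sum of iterated residues, following \cite{BP,BV}. After applying the reflection, the integrands become small on configurations of points which lie in a connected lemniscate, and we move the contours there. This shows that $|H_n(-x)|$ is far smaller than $H_n(8)$ for $8\le x\le9$. If all roots were in the left half-plane, this would force $H_n'(0)$ to be at least of order $n\log n$. A change of variables from Wilson's proof of Dyson's conjecture \cite{Wilson} shows that it is not.

For Theorem \ref{Mainh}, the reflection reduces the problem to finding $D$ sign changes of $E_n$ on $[-1,0]$. Near $0$ single terms of the series dominate, as in Hutchinson's criterion \cite{Hut}. We prove this by a recursion for ratios in the spirit of Liebenau and Wormald \cite{LW}. Further out we use the formula of \cite{CM}, and beyond that two conjugate saddle points. Close to $-1$, the integer roots of $H_n$ allow Poisson summation without boundary terms. The phase of the saddle point contribution then accounts for exactly $D$ sign changes.

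\begin{rmk}
Real-rootedness is known for large dilates of a fixed polytope \cite{BW}, and for a constant term related to the Beck--Pixton formula \cite{LZ}. Neither result applies to $\mathcal B_n$ itself.
\end{rmk}

\paragraph{Organisation of the paper}
Section \ref{Prelim} contains the known results we need and some lemmas on integrals. Sections \ref{SecH} and \ref{Sech} are independent of each other, and contain the proofs of Theorems \ref{MainH} and \ref{Mainh} respectively.

\section{Preliminaries}\label{Prelim}

\subsection{General preliminaries}

From now on $n$ is large, $H=H_n$ and $E=E_n$. All limits are taken as $n\to\infty$. The letters $c,C$ denote positive constants independent of $n$, and $\e_j$ is the $j$-th unit vector.

\begin{prop}\label{Recip}
We have $H(-1)=\dots=H(1-n)=0$ and $H(-t)=(-1)^dH(t-n)$. Moreover, $h_n^*$ has degree $2D$ and $z^{2D}h_n^*(1/z)=h_n^*(z)$.
\end{prop}

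\begin{proof}
We recall the classical argument. By Ehrhart--Macdonald reciprocity \cite{Mac}, for an integer $t\ge1$ the number $(-1)^dH(-t)$ counts lattice points in the relative interior of $t\mathcal B_n$, namely magic squares with positive entries. There are none if $t<n$. Otherwise, subtracting $1$ from every entry shows that there are $H(t-n)$. Hence $E(1/z)=-\sum_{t\ge1}H(-t)z^t=(-1)^{d+1}z^nE(z)$ as rational functions, and $d+1-n=2D$.
\end{proof}

\subsection{Ehrhart polynomial preliminaries}

For distinct $Y_1,\dots,Y_n\in\mathbb C^*$, considered up to a common scalar, we put:
\[
w_j=\prod_{k\ne j}\frac{Y_j}{Y_j-Y_k},\qquad \omega=(2\pi i)^{1-n}\bigwedge_{j=2}^n\mathrm d\log(Y_j/Y_1).
\]
The complete homogeneous symmetric polynomial of degree $t$ equals $\sum_jw_jY_j^t$, and in particular $\sum_jw_j=1$. Since $H(t)$ is the coefficient of $(Y_1\cdots Y_n)^t$ in its $n$-th power, we get as in \cite{BP}:
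\begin{equation}\label{BPformula}
H(t)=\sum_{m_1+\dots+m_n=n}\binom n{m_1,\dots,m_n}\mathsf K_m(t).
\end{equation}
Here $\mathsf K_m(t)$ is the average of $\Phi_m=\prod_jw_j^{m_j}Y_j^{t(m_j-1)}$ over a product of circles with $|Y_1|>\dots>|Y_n|$. For a permutation $\sigma$ and $0<\varepsilon_2\ll\dots\ll\varepsilon_n\ll1$, we define the torus:
\[
Z_\sigma=\left\{|Y_{\sigma(k)}/Y_{\sigma(k-1)}-1|=\varepsilon_k,\ k=2,\dots,n\right\}.
\]
On $Z_\sigma$ the principal branches of $\log(Y_j/Y_1)$ define $\Phi_m$ for all $t\in\mathbb C$. The iterated residue $\int_{Z_\sigma}\Phi_m\,\omega$ is then a polynomial in $t$.

\begin{lem}\label{Residues}
There are $\epsilon(m,\sigma)\in\{0,\pm1\}$ such that $\mathsf K_m(t)=\sum_\sigma\epsilon(m,\sigma)\int_{Z_\sigma}\Phi_m\,\omega$ for all integers $t\ge0$. With $\mathsf K_m$ extended by this formula, (\ref{BPformula}) holds for all $t\in\mathbb C$.
\end{lem}

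\begin{proof}
Let $J$ be a non-empty proper subset of $\{1,\dots,n\}$, and multiply the $Y_j$, $j\in J$, by $s$. As $s\to0$ all $w_j$ stay bounded and those with $j\in J$ tend to $0$. As $s\to\infty$ the same holds with $J$ replaced by its complement. Thus $\Phi_m\to0$ as $s\to0$ if $\sum_{j\in J}m_j\ge|J|$, and as $s\to\infty$ otherwise.

Start with $J=\{1\}$ and move the circle of $Y_1$ to $0$ or $\infty$ accordingly. Up to sign, what remains is a small circle about each $Y_k$ that was crossed. In each such term keep $Y_1/Y_k$ fixed and repeat with $J=\{1,k\}$, and so on. We end with a signed sum of distinct tori $Z_\sigma$, and no choice depended on $t$.
\end{proof}

\begin{lem}[Wilson \cite{Wilson}]\label{WilsonLem}
For each $k$, the form $\omega$ is a constant multiple of $w_k^{-1}\bigwedge_{j\ne k}\mathrm d\log w_j$.
\end{lem}

\begin{proof}
As $\sum_jw_j=1$, the latter form is $\pm\bigwedge_{j\ge2}\mathrm d\log(w_j/w_1)$. Its ratio to $\omega$ is a symmetric rational function of degree zero whose only possible poles are simple ones along $Y_i=Y_j$. It is therefore constant. It is non-zero because $w_j\sim\pm Y_j^{j-1}/(Y_1\cdots Y_{j-1})$ when $|Y_1|\gg\dots\gg|Y_n|$.
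\end{proof}

\subsection{$h^*$-polynomial preliminaries}

The following is a special case of Theorem 1 of \cite{CM}.

\begin{thm}\label{CMthm}
Fix $\varepsilon>0$ and write $\lambda=t/n$, $A=\lambda(1+\lambda)$. Then, uniformly over integers $t\ge\varepsilon n$:
\[
H(t)\sim\left((1+\lambda)^{1+\lambda}\lambda^{-\lambda}\right)^{n^2}(2\pi A)^{1/2-n}n^{1-n}\exp\left(\tfrac13-\tfrac1{6A}\right).
\]
\end{thm}

Let $T(a,b)$ count matrices of non-negative integers with row sums $a$ and column sums $b$. On the space $\sum a_i=\sum b_j$, let $v(a,b)$ be the $d$-dimensional volume of the corresponding polytope of real matrices, normalised by the lattice. We write $\one$ for the point with all $a_i=b_j=1$. For a cell $e=(i,j)$, let $\partial_e$ be the derivative in the direction $(\e_i,\e_j)$.

For a set $S$ of cells, put $\partial_S=\prod_{e\in S}\partial_e$ and let $G_S$ be the bipartite graph on the $2n$ lines whose edges are the cells outside $S$. If $G_S$ is connected, $v_S$ denotes the $(d-|S|)$-dimensional volume of the face on which the entries in $S$ vanish. Otherwise $v_S=0$. We use the following standard facts on unimodular vector partition functions, see \cite{DP} and, for the last one, \cite{PK,BrV}.

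\begin{thm}\label{VPF}
The function $v$ is of class $C^{n-2}$. Its support is divided into finitely many conical chambers, and on each open chamber $\mathfrak c$ it agrees with a homogeneous polynomial $P$ of degree $d$. We have $\partial_SP=v_S$ on $\mathfrak c$, and $T=\prod_e\frac{\partial_e}{1-\exp(-\partial_e)}P$ at the lattice points of the closure of $\mathfrak c$.
\end{thm}

We fix a chamber whose closure contains $\one$. By upper semicontinuity of volume, $0\le\partial_SP(\one)\le v_S(\one)$. Let $\widehat A_k$ be the part of degree $k$ of $\prod_e\hat a(x_e)$, where $\hat a(x)=\frac{x/2}{\sinh(x/2)}$. Since $\exp(\frac12\sum_e\partial_e)$ is translation by $\frac n2\one$, we obtain:
\begin{equation}\label{Todd}
H(u-n/2)=\sum_{k=0}^du^{d-k}\,\widehat A_k(\partial)P(\one).
\end{equation}
The series $\hat a(x)$ is majorised by $\frac{x/2}{\sin(x/2)}$, which is at most $e^{x^2}$ on $[0,1]$. Taking $x=n^{-1/2}$, the sum of the absolute values of the coefficients of $\widehat A_k$ satisfies:
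\begin{equation}\label{Anorm}
\|\widehat A_k\|_1\le e^nn^{k/2}.
\end{equation}

Next, let $\g$ be the space of real matrices $\eta_{ij}=\theta_i+\phi_j$ with $\sum\theta_i=\sum\phi_j=0$, and let $\g_R\subset\g$ be the ball $\|\theta\|^2+\|\phi\|^2\le R^2$. Let $\Gamma$ be the set of matrices $\psi_{ij}=\theta_i+\phi_j$ with arbitrary $\theta_i,\phi_j\in\mathbb R/2\pi\mathbb Z$ and trace $\pi$. The entries in the $2n-2$ cells $(i,i),(i,i+1)$, $i<n$, are coordinates on both $\g$ and $\Gamma$. In both cases we let $\mu$ be $(2\pi)^{2-2n}$ times Lebesgue measure in these coordinates. It is invariant under permutations of rows and of columns, and on $\g$ it equals $(2\pi)^{2-2n}$ times Euclidean measure in $(\theta,\phi)$. Finally, we put:
\[
\kappa_n=e^{7/3}(2\pi n)^{1-n}.
\]

\begin{lem}\label{Tails}
Let $W(x)=\frac12\log(1+\varsigma(x)^2)$ and $\mathcal E(\psi)=\sum_eW(\psi_e)$. Here $\varsigma(x)=|x|$ on $\g$, and $\varsigma(x)=|\sin(x/2)|/\sinh(\rho/2)$ on $\Gamma$, with $0<\rho\le1$. Then $\max_eW(\psi_e)\le3\mathcal E(\psi)/n$, and with an absolute constant $C$:
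\[
\int_\g e^{-\mathcal E/2}\,\mathrm d\mu\le C^n\kappa_n,\qquad\int_\Gamma e^{-\mathcal E/2}\,\mathrm d\mu\le C^n\rho^{2n-2}\kappa_n.
\]
\end{lem}

\begin{proof}
Since $\varsigma$ is even and subadditive, $W(x-y+z)\le3(W(x)+W(y)+W(z))$. We apply this to $\psi_{ij}=\psi_{i,j+l}-\psi_{i+l,j+l}+\psi_{i+l,j}$ for $0<l<n$, with indices modulo $n$. These triples of cells are disjoint, so summing gives the first claim.

Now, $\mathcal E/2$ is the average, over permutations of rows and columns, of $p\sum W(\psi_e)$ taken over the coordinate cells, where $p=n^2/(4n-4)$. By H\"older's inequality each integral is at most $(\frac1{2\pi}\int e^{-pW(x)}\mathrm dx)^{2n-2}$. The one-dimensional integral is $O(n^{-1/2})$ and $O(\rho n^{-1/2})$ respectively.
\end{proof}

The next lemma is a version, for complex parameters, of the saddle point computation in \cite{CM}.

\begin{lem}\label{Laplace}
Fix $R\ge2$. Suppose that $f_n(x)\to-\log(1-ix)$ in $C^5[-2R,2R]$, and that $\Im f_n''(0)$ and $\Re f_n'''(0)$ are $O(n^{-1/2})$. Then:
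\[
\int_{\g_R}\exp\Big(\sum_ef_n(\eta_e)\Big)\mathrm d\mu\sim\kappa_n\,e^{n^2f_n(0)}\,(-f_n''(0))^{1-n}.
\]
\end{lem}

\begin{proof}
Put $g(x)=f_n(x)-f_n(0)-f_n'(0)x$ and $-g''(0)=\nu_1+i\nu_2$. Then $\nu_1\to1$, $g'''(0)\to-2i$ and $g^{(4)}(0)\to6$. Passing to a subsequence, we may assume $\sqrt n\,\nu_2\to b$. We have the identity:
\begin{align*}
g(x+y)={}&g(x)+g(y)+yg'(x)+xg'(y)-g''(0)xy\\
&+\int_0^x\!\!\int_0^y(x-u)(y-u')g^{(4)}(u+u')\,\mathrm du'\,\mathrm du.
\end{align*}
As $\sum\theta_i=\sum\phi_j=0$, on $\g_R$ this gives:
\begin{align}
\sum_eg(\eta_e)={}&n\sum_ig(\theta_i)+n\sum_jg(\phi_j)\nonumber\\
&+\tfrac14\|\theta\|^2\|\phi\|^2\left(g^{(4)}(0)+O(\|\theta\|_\infty+\|\phi\|_\infty)\right).\label{Factor}
\end{align}
Let $\Xi=\sum_eg(\eta_e)+\frac12n\nu_1(\|\theta\|^2+\|\phi\|^2)$. Our integral equals $e^{n^2f_n(0)}(2\pi n\nu_1)^{1-n}\mathbb E[1_{\g_R}e^\Xi]$. Here $\theta_i=(N_i-\bar N)/\sqrt{n\nu_1}$ for independent standard Gaussians $N_i$ with average $\bar N$, and $\phi$ is an independent copy of $\theta$.

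The sums $n^{-1/2}\sum((N_i-\bar N)^2-1)$ and $n^{-1/2}\sum(N_i-\bar N)^3$ converge to independent centred Gaussians of variances $2$ and $6$. Indeed, up to errors tending to $0$ in probability, their summands can be replaced by $N_i^2-1$ and $N_i^3-3N_i$. The quartic terms in (\ref{Factor}) converge in probability to $\frac34+\frac34+\frac32=3$, and the remainders to $0$. Thus $\Xi+i(n-1)\nu_2/\nu_1$ converges in law to $3+iN$, with $N$ centred Gaussian of variance $b^2+\frac43$. Moreover $1_{\g_R}\to1$ in probability, and
\[
(1+i\nu_2/\nu_1)^{1-n}=\exp\left(-i(n-1)\nu_2/\nu_1-b^2/2+o(1)\right).
\]
So the lemma follows by uniform integrability once $\mathbb E[1_{\g_R}e^{p\Re\Xi}]$ is bounded for some $p>1$.

Let $\gamma(x)=\Re g(x)+\nu_1x^2/2$. On $[-2R,2R]$ we have $\gamma(x)\le C(x^2/n+x^4)$ and $\gamma'(x)=O(x^2)$. Also $\Re g(x)\le-cx^2$, since $\Re g\to-\frac12\log(1+x^2)$ in $C^2$. We fix $p>1$ with $p\gamma(x)\le(\nu_1-c)x^2/2$. By (\ref{Factor}) it suffices to bound $\mathbb E[1_{\|\theta\|\le R}\exp(pn\sum\gamma(\theta_i))]$. Put $x_i=N_i/\sqrt{n\nu_1}=\theta_i+\bar x$. The event $|\bar x|\le1/n$ is independent of $\theta$ and has probability bounded below. On this event, replacing $\theta_i$ by $x_i$ changes the exponent by $O(1)$. The $x_i$ are independent, so the expectation is at most:
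\[
C\Big(1+C\sqrt n\int_{\mathbb R}(x^2+nx^4)e^{-cnx^2/2}\,\mathrm dx\Big)^n=C(1+O(1/n))^n=O(1).\qedhere
\]
\end{proof}

\section{Proofs for the Ehrhart polynomial}\label{SecH}

\subsection{A bound on the negative axis}

\begin{prop}\label{Left}
For large $n$ and all real $x\ge1$ we have $|H(-x)|\le4^{nx}n^{7n}$.
\end{prop}

\begin{proof}
By Proposition \ref{Recip} we may instead bound $H(t)$ at $t=x-n$. We normalise $Y_1\cdots Y_n=1$, taking $Z_\sigma$ near $(1,\dots,1)$, and put $Q(z)=\prod_j(z-Y_j)$. Then $\omega=(2\pi i)^{1-n}nY_1\,\mathrm dY_2\cdots\mathrm dY_n$, and on every branch:
\begin{equation}\label{Modulus}
|\Phi_m|=\prod_j\left(|Y_j|^{x-1}/|Q'(Y_j)|\right)^{m_j}.
\end{equation}

\emph{Moving the contour.} Let $\mathcal D=\{0<|c_2|<\dots<|c_n|<1\}\subset\mathbb C^{n-1}$. Let $\mathcal X$ be the set of $Y$ for which the $n-1$ critical values of $Q$, ordered by modulus, form a point of $\mathcal D$. The map $\mathcal X\to\mathcal D$ is a finite covering. Indeed, by \cite{Loo}, the map from monic polynomials $Q_0$ whose roots sum to zero to their critical values is a finite covering wherever those values are distinct. To recover $Y$ from $Q_0$ we choose a root of $Q_0-(-1)^n$ as the origin, and order the roots of $Q_0$. Over $\mathcal D$ both of these polynomials have simple roots.

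We claim that $Z_\sigma\subset\mathcal X$. Rescale $z$ affinely so that $Y_{\sigma(k-1)},Y_{\sigma(k)}$ become $0,1$. As the scales $\varepsilon_j$ separate, a multiple of $Q$ converges locally uniformly to $z^{k-1}(z-1)$. Its critical point $(k-1)/k$ gives a critical value of $Q$ of modulus comparable to $\varepsilon_k^k\varepsilon_{k+1}\cdots\varepsilon_n$. These $n-1$ moduli are small and increase with $k$, as claimed.

Fix $\frac12<r_2<\dots<r_n<1$. The component $\mathcal X_\sigma$ of $\mathcal X$ containing $Z_\sigma$ deformation retracts onto its part $Z'$ lying over $\{|c_k|=r_k\}$, and $Z'$ is a torus of dimension $n-1$. The winding numbers of the functions $Y_{\sigma(k)}/Y_{\sigma(k-1)}-1$ give a homomorphism $\pi_1(\mathcal X_\sigma)\cong\mathbb Z^{n-1}\to\mathbb Z^{n-1}$, whose composition with $\pi_1(Z_\sigma)\to\pi_1(\mathcal X_\sigma)$ is bijective. So both maps are bijective, and the inclusion of $Z_\sigma$ is a homotopy equivalence. Therefore $\Phi_m$ extends to a single-valued function on $\mathcal X_\sigma$, and $\int_{Z_\sigma}\Phi_m\,\omega=\pm\int_{Z'}\Phi_m\,\omega$.

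\emph{The integrand.} For $Y\in Z'$ the set $\{|Q|\le1\}$ contains all critical points of $Q$, so it is connected. It has capacity $1$, and hence diameter at most $4$, see \cite[Chapter 5]{Ran}. It contains $0$, so it lies in $|z|\le4$. In particular $|Y_j|\le4$. The branch of $Q^{-1}$ sending $0$ to $Y_j$ is holomorphic and bounded by $4$ on the disc of radius $\frac12$, so $1/|Q'(Y_j)|\le8$. By (\ref{Modulus}), $|\Phi_m|\le2^n4^{nx}$ on $Z'$.

\emph{The size of the contour.} We expand $\mathrm dY_2\cdots\mathrm dY_n$ into $2^{n-1}$ terms by choosing the real or imaginary part of each variable. Each choice defines a map $Z'\to[-4,4]^{n-1}$. A point of a regular fibre, together with the critical points $\zeta_k$ of $Q$, is an isolated solution of
\[
Y_1\cdots Y_n=1,\qquad Q'(\zeta_k)=0,\qquad|Q(\zeta_k)|^2=r_k^2,
\]
and $n-1$ linear equations. This system has degree at most $2n$ in $4n-2$ real variables, so by Milnor's bound \cite{Mil} it has at most $(4n)^{4n}$ isolated solutions. The area formula gives $\int_{Z'}|\omega|\le C^nn^{4n}$.

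Finally, the multinomial coefficients in (\ref{BPformula}) sum to $n^n$, and there are at most $n^n$ permutations $\sigma$. Lemma \ref{Residues} gives $|H(t)|\le C^n4^{nx}n^{6n}$.
\end{proof}

\subsection{A bound at the origin}

\begin{lem}\label{Vanish}
If $m$ has at least three non-zero entries, then $\mathsf K_m'(0)=0$.
\end{lem}

\begin{proof}
Call an $(n-1)$-form logarithmic if it is a linear combination of products of forms $\mathrm d\log F$, where $F$ is a Laurent monomial of degree zero in the $Y_j$ and $Y_j-Y_k$. We first show, by induction on $n$, that $\int_{Z_\sigma}w^\alpha\varpi=0$ whenever $\varpi$ is logarithmic and $\alpha\in\mathbb Z_{\ge0}^n$ has at least two non-zero entries. For $n=1$ this is vacuous. By symmetry take $\sigma$ to be the identity. Then $Y_n$ runs over a circle which encloses the other variables but not $0$, so we can replace it by residues at $0$ and $\infty$. There $\varpi$ has at most simple poles. At $\infty$ the monomial $w^\alpha$ vanishes. At $0$ it vanishes if $\alpha_n>0$, and otherwise it becomes the same monomial for $n-1$ variables. The residue of $\varpi$ at $0$ is logarithmic, which completes the induction.

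Now suppose, after relabelling, that $m_1,m_2,m_3\ge1$. Apply Lemma \ref{WilsonLem} with $k=3$ and expand $w_3^{m_3-1}=(1-\sum_{j\ne3}w_j)^{m_3-1}$. This writes $w^m\omega$ as a linear combination of forms
\[
w^\alpha\bigwedge_{j\ne3}\mathrm d\log w_j=\alpha_1^{-1}\mathrm d(w^\alpha\varpi'),\qquad\varpi'=\bigwedge_{j\ne1,3}\mathrm d\log w_j,
\]
with $\alpha_1,\alpha_2\ge1$ and $\alpha_3=0$. The derivative of $\Phi_m$ at $t=0$ is $Lw^m$, where $L=\sum_j(m_j-1)\log(Y_j/Y_1)$. By Stokes' theorem and the first paragraph, $\int_{Z_\sigma}L\,\mathrm d(w^\alpha\varpi')=-\int_{Z_\sigma}w^\alpha\,\mathrm dL\wedge\varpi'=0$. We conclude by Lemma \ref{Residues}.
\end{proof}

\begin{prop}\label{Origin}
We have $H'(0)\le2n$.
\end{prop}

\begin{proof}
We compute the remaining terms of (\ref{BPformula}). If $m=n\e_a$, then $\mathsf K_m(t)=\binom{t+n-1}{n-1}^{n-1}$ for $a=1$, and $\mathsf K_m=0$ otherwise. This contributes $(n-1)\mathsf h$ to $H'(0)$, where $\mathsf h=\sum_{j<n}1/j$.

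Let $m=(n-p)\e_a+p\e_b$ with $a<b$ and $0<p<n$, and put $x=Y_b/Y_a$, $\beta=1/(1-x)$. Every other variable $Y=Y_j$ is integrated against
\[
Y^{-t}(1-Y/Y_a)^{p-n}(1-Y/Y_b)^{-p}\,\mathrm dY/Y.
\]
Write the residues of this form at $Y_a$ and $Y_b$ as $-Y_a^{-t}A_t(\beta)$ and $-Y_b^{-t}B_t(\beta)$. Substituting $Y=Y_a(1+u)$ gives:
\[
A_t(\beta)=\pm(1-\beta)^p\,[u^{n-p-1}]\,(1+u)^{-t-1}(1+\beta u)^{-p}.
\]
Thus $A_t$ is a polynomial in $t$ and $\beta$, of degree less than $n$ in $\beta$ and divisible by $(1-\beta)^p$. The same holds for $B_t$ with the factor $\beta^{n-p}$. The residue theorem gives $A_0+B_0=1$. Hence $B_0(0)=0$, $B_0(1)=1$ and, with $\mathrm B$ the Beta function:
\[
B_0'(\beta)=\beta^{n-p-1}(1-\beta)^{p-1}/\mathrm B(p,n-p).
\]

Moving the circle of $Y_j$ to $\infty$ gives $0$ if $j<a$, so we may take $a=1$. It gives $Y_a^{-t}A_t$ if $a<j<b$, and $Y_a^{-t}A_t+Y_b^{-t}B_t$ if $j>b$. Since $\sum_b\binom{n-b}{q-1}=\binom{n-1}q$, the sum of $\mathsf K_m(t)$ over $b$ is:
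\[
\sum_{q=1}^{n-1}\binom{n-1}q\frac1{2\pi i}\oint_{|x|=1/2}\beta(1-\beta)G_t(\beta)\,x^{t(p-q)}\frac{\mathrm dx}x,
\]
where $G_t=\beta^{n-p-1}(1-\beta)^{p-1}A_t^{n-1-q}B_t^{q-1}$. If $q\le p$ the integrand is regular at $0$ and the integral vanishes. If $q>p$ it is regular at $\infty$, and the normalised integral is the residue of $G_t(\beta)(1-1/\beta)^{t(p-q)}\mathrm d\beta$ at $\beta=\infty$. As $G_t$ is a polynomial, the derivative of this residue at $t=0$ is:
\[
(p-q)\int_0^1G_0(\beta)\,\mathrm d\beta=-(q-p)\,\mathrm B(p,n-p)\,\mathrm B(q,n-q).
\]
We have $\binom np\mathrm B(p,n-p)\ge1/p$ and $\binom{n-1}q\mathrm B(q,n-q)=1/q$. With Lemma \ref{Vanish} we obtain:
\[
H'(0)\le(n-1)\mathsf h-\sum_{0<p<q<n}\Big(\frac1p-\frac1q\Big)=2(n-1)-\mathsf h.\qedhere
\]
\end{proof}

\subsection{Roots in the right half-plane}

\begin{proof}[Proof of Theorem \ref{MainH}]
We first note that for $z\ne0$ with $\Re z\le0$:
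\begin{equation}\label{OneRoot}
\int_8^9\log\left|\frac{x-z}{x+z}\right|\mathrm dx\le C\,\Re(-1/z).
\end{equation}
Indeed, the integrand is $\frac12\log(1+4x|\Re z|/|x+z|^2)$. If $-z$ has distance at least $1$ from $[8,9]$, then $|x+z|\ge|z|/10$ and (\ref{OneRoot}) follows. Otherwise the integral is bounded and $\Re(-1/z)\ge7/100$.

Suppose that $H$ has no root with positive real part. Since $H(0)=1$, the sum of $-1/z$ over its roots is $H'(0)$. So (\ref{OneRoot}) and Proposition \ref{Origin} give:
\[
\int_8^9\log\frac{H(x)}{|H(-x)|}\,\mathrm dx\le Cn.
\]
By our assumption $H$ has non-negative coefficients, so $H(x)\ge H(8)$ on $[8,9]$. Cutting a permutation matrix of order $8n$ into $8\times8$ blocks and summing each block gives a magic square, and each square arises at most $8!^{2n}$ times. Hence $H(8)\ge(8n)!/8!^{2n}\ge c^nn^{8n}$. By Proposition \ref{Left} the integrand is at least $n\log n-Cn$, a contradiction for large $n$. The root with real part less than $-n$ comes from the reflection in Proposition \ref{Recip}.
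\end{proof}

\section{Proofs for the $h^*$-polynomial}\label{Sech}

\subsection{Small line sums}

We write $\ell(t)=\log(H(t+1)/H(t))$.

\begin{prop}\label{Sparse}
There is $\varepsilon>0$ such that, for large $n$, we have $\ell(t-1)-\ell(t)\ge4$ for all integers $1\le t\le\varepsilon n$.
\end{prop}

\begin{proof}
Since $T(a-k\e_i,b-k\e_j)$ counts the matrices whose $(i,j)$ entry is at least $k$, we have:
\begin{equation}\label{RowId}
a_iT(a,b)=\sum_{j=1}^n\sum_{k\ge1}T(a-k\e_i,b-k\e_j).
\end{equation}
Fix all row sums but two, and write $T_{p,q}(b)$ when these two are $p$ and $q$. Once the other rows are filled in, the number of completions is the coefficient of $x^p$ in a product of the form $\prod_j(1+x+\dots+x^{c_j})$, which is symmetric and unimodal. So, for fixed $p+q$, $T_{p,q}(b)$ is a non-increasing function of $|p-q|$. For $p\ge q\ge0$, (\ref{RowId}) gives:
\begin{equation}\label{Diff}
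(p+1)T_{p+1,q}(b)-(q+1)T_{p,q+1}(b)=\sum_j\sum_{k\ge2}\left(T_{p+1-k,q}-T_{p,q+1-k}\right)(b-k\e_j).
\end{equation}
Every summand is non-negative, and therefore:
\begin{equation}\label{Transfer}
\tfrac{q+1}{p+1}\,T_{p,q+1}(b)\le T_{p+1,q}(b)\le T_{p,q+1}(b).
\end{equation}
The same statements hold for columns. Call a vector balanced if its entries differ by at most $1$, and let $U(N)=T(a,b)$ for balanced $a,b$ of total $N$. This is the maximum of $T$ for that total, and $U(nt)=H(t)$. Put $u_N=U(N-1)/U(N)$, so that $u_N=1/N$ for $N\le n$.

Let $N>n$, $s=\lceil N/n\rceil$ and $\lambda=s/n$, and suppose that $\lambda\le\varepsilon_0\le\frac14$. The implied constants below are absolute. We apply (\ref{RowId}) to balanced $a,b$ and a row with $a_i=s$. By (\ref{Transfer}) the terms with $k=1$ sum to at least $\frac NsU(N-1)$, so $u_N\le s^2/N\le2\lambda$. As $N-s\ge n-1$, it follows that $u_{N'}\le2\lambda$ for $N-s\le N'\le N$.

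We now sharpen this. A term with $k=1$ equals $U(N-1)$ if $b_j=s$. If $b_j=s-1$, we use (\ref{Diff}) for columns with $p=s-1$, $q=s-2$, and bound its summands by (\ref{Transfer}):
\begin{align*}
0\le sT(a-\e_i,b-\e_j)-(s-1)U(N-1)&\le n\sum_{k=2}^s\tfrac{k-1}{s-1}U(N-1-k)\\&=O(\lambda)U(N-1).
\end{align*}
Hence the terms with $k=1$ sum to $(N/s+O(1))U(N-1)$. For $2\le k<s$, each of $a-k\e_i$ and $b-k\e_j$ becomes balanced after at most $k$ unit transfers from a largest entry to the depleted one. So by (\ref{Transfer}):
\[
(1-2k^2/s)\,U(N-k)\le T(a-k\e_i,b-k\e_j)\le U(N-k),
\]
and this is trivially true for $k=s$. Since $n\sum_{k\ge2}k^2(2\lambda)^{k-1}/s=O(1)$, (\ref{RowId}) becomes:
\begin{equation}\label{Recursion}
\frac s{u_N}=\frac Ns+n\sum_{k=1}^{s-1}u_{N-1}\cdots u_{N-k}+O(1).
\end{equation}

We show by induction on $N\ge n$ that $|u_N-\frac\lambda{1+\lambda}|\le B/n$, for a constant $B\ge1$. This is clear for $N=n$. By the inductive hypothesis, the $k$-th product in (\ref{Recursion}) is within $k(2\lambda)^{k-1}(B+1)/n$ of $(\frac\lambda{1+\lambda})^k$. Also $\sum_{k=1}^{s-1}(\frac\lambda{1+\lambda})^k=\lambda+O(\lambda^s)=\lambda+O(1/n)$. Thus:
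\begin{equation}\label{Solved}
s/u_N=N/s+s+O(B).
\end{equation}
Using $N/s=n+O(n/s)$ and $u_N\le2\lambda$, we get $|u_N-\frac s{n+s}|=O((1+\lambda B)/n)$. Choosing $B$ large and then $\varepsilon_0$ small closes the induction.

Now (\ref{Solved}) says that $1/u_N=Ns^{-2}(1+\lambda+O(1/n))$. Multiplying over $n(s-1)<N\le ns$:
\[
\frac{H(s)}{H(s-1)}=\frac{(ns)!}{(ns-n)!}\,s^{-2n}\,(1+s/n)^n\,e^{O(1)}.
\]
This also holds for $s=1$. By Stirling's formula, $\ell(0)-\ell(1)=\frac12\log n+O(1)$, while for $2\le t\le\varepsilon_0n-1$:
\[
\ell(t-1)-\ell(t)=n(t-1)\log\frac{t^2}{t^2-1}+O(1)\ge\frac n{2t}-O(1).\qedhere
\]
\end{proof}

\subsection{Derivatives of the volume}

We need to control the terms of every order in (\ref{Todd}). We reduce them to volumes of faces, and then bound those volumes.

\begin{lem}\label{Reduce}
Let $V_k=\max_{|S|=k}v_S(\one)$. Every monomial $\partial^\alpha$ of degree $k$ in the $\partial_e$ satisfies $|\partial^\alpha P(\one)|\le(4e)^kV_k$.
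\end{lem}

\begin{proof}
Let $\delta_i(S)$ be the degree of row $i$ in $G_S$, and put $\Omega(S)=\prod_i\prod_{j=\delta_i(S)+1}^n(j/n)$. Then $\Omega(S)\ge e^{-|S|}$, and adding a cell of row $i$ to $S$ multiplies $\Omega$ by $\delta_i(S)/n$. We prove by induction on $|\alpha|$ that, whenever $|\alpha|+|S|=k$:
\[
|\partial^\alpha\partial_SP(\one)|\le4^{|\alpha|}e^k\,\Omega(S)V_k.
\]
This is clear if $\alpha=0$, and also if $G_S$ is disconnected, as then $\partial_SP=0$. Otherwise choose a factor $\partial_e$ of $\partial^\alpha$, and a shortest path in $G_S$ from the row of $e$ to the column of $e$. Then $\partial_e=\sum\pm\partial_f$ over the edges $f$ of this path. As the path is shortest, every column is adjacent to at most two of its rows, so the degrees of these rows sum to at most $2n$. Each row meets at most two edges of the path. Hence $\sum_f\Omega(S\cup\{f\})\le4\Omega(S)$, which completes the induction. The lemma is the case $S=\emptyset$.
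\end{proof}

\begin{lem}\label{Faces}
For $k\le d$ we have $V_k\le18^n\,2^{k/2}\,e^{n^2}n^{k-d}/n!$.
\end{lem}

\begin{proof}
Let $G_S$ be connected with $|S|=k$, and let $F$ be the set of its edges outside some spanning tree. The entries $X_f$, $f\in F$, are lattice coordinates on the face with line sums $n$, whose volume is $n^{d-k}v_S(\one)$. For a line $L$, let $X_L$ be the sum of the $X_f$ with $f\in F\cap L$. On the face $X_L\le n$, and $n^2=\sum_fX_f+\frac12\sum_L(n-X_L)$. Therefore:
\[
e^{-n^2}n^{d-k}v_S(\one)\le\mathbb E\prod_L\chi(n-X_L),\qquad\chi(x)=e^{-x/2}1_{x\ge0},
\]
where the $X_f$ are now independent exponential variables of mean $1$.

Order the lines as row $1$, column $1$, row $2$, and so on. Assign each cell to the later of its two lines, and let $o_L$ be the number of cells of $F$ assigned to $L$. These cells lie on no line after $L$, so we can bound the factors in order by integrating out their variables. A sum of $o\ge1$ of the variables has density at most $o^{-1/2}$, and $\int\chi=2$. Thus $L$ contributes at most $\min(1,2o_L^{-1/2})\le3(1+o_L)^{-1/2}$. If $F$ contained every cell, $\prod_L(1+o_L)$ would be $n!(n+1)!$. Each of the $k+2n-1$ missing cells at most halves this product, and the bound follows.
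\end{proof}

\subsection{Oscillation of the Ehrhart series}

We define:
\[
\Lambda(s)=\int_0^\infty H(u-n/2)e^{-su}\,\mathrm du,\qquad M(r)=\frac{e^{(n-1)r}}{(1-e^{-r})^{d+1}}=\frac{e^{n^2r/2}}{(2\sinh(r/2))^{d+1}}.
\]
The function $\Lambda$ is a polynomial in $1/s$, and so extends to all $s\ne0$.

\begin{prop}\label{LambdaProp}
There is $\delta>0$ such that $\Lambda(nr)\sim\kappa_n(2\sinh(r/2))^{-d-1}$, uniformly for complex $r$ with $0<|r|\le4\delta/\sqrt n$.
\end{prop}

\begin{proof}
By (\ref{Todd}), $r^{d+1}\Lambda(nr)=\sum_kb_kr^k$ with $b_k=(d-k)!\,n^{k-d-1}\widehat A_k(\partial)P(\one)$. We have $(d-k)!\le d!(e/d)^k$ and $d!\,e^{n^2}n^{-2d}\le C^n$. So (\ref{Anorm}) and Lemmas \ref{Reduce} and \ref{Faces} give:
\begin{equation}\label{Crude}
|b_k|\le C^{n+k}n^{k/2}\kappa_n.
\end{equation}

For $\eta\in\g$ put $\xi_e=1-i\eta_e$, so that $\prod_e|\xi_e|=e^{\mathcal E}$. For $k\le n/12$, Lemma \ref{Tails} gives $\max_e|\xi_e|^k\le e^{\mathcal E/4}$, and we claim that:
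\begin{equation}\label{bk}
b_k=\int_\g\widehat A_k(\xi)\prod_e\xi_e^{-1}\,\mathrm d\mu.
\end{equation}
Indeed, $v(a,b)e^{-\sum a_i}$ is the density of the line sums of a matrix of independent exponential variables. Hence the continuous, exponentially decaying function $e^{-\sum a_i}\widehat A_k(\partial)v$ has Fourier transform $\widehat A_k(\xi)\prod_e\xi_e^{-1}$, now with unrestricted $\theta,\phi$. Integrating the function in the direction $\one$ restricts its transform to $\g$, where it is integrable by Lemma \ref{Tails}. The measure $\mu$ is dual to the lattice measure on the quotient by $\one$. By Fourier inversion at the origin, the right side of (\ref{bk}) is $\int_0^\infty e^{-nu}(\widehat A_k(\partial)v)(u\one)\,\mathrm du=b_k$.

Let $K$ be a large constant. If $\mathcal E\le Kn$ then all $W(\eta_e)\le3K$, so $\sum_e\eta_e^2=O_K(n)$, and thus $\eta\in\g_R$ for some $R=R(K)\ge2$. Assume $4\delta\le\frac12$. We make three changes to $\sum_kb_kr^k$, and bound their cost by (\ref{Anorm}), (\ref{Crude}) and Lemma \ref{Tails}, with $C$ absolute.
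\begin{enumerate}
\item We drop the terms with $k>n/12$. This costs at most $C^n\kappa_n\sum_{k>n/12}(C\delta)^k$.
\item We restrict (\ref{bk}) to $\g_R$. This costs at most $2e^n\int_{\mathcal E>Kn}e^{-3\mathcal E/4}\mathrm d\mu\le C^ne^{-Kn/4}\kappa_n$.
\item Under the integral over $\g_R$, we restore $r^k\widehat A_k(\xi)$ for all $k>n/12$. This costs at most $C^n\kappa_n\sum_{k>n/12}(4\delta(1+2R))^k$.
\end{enumerate}
Choosing $K$ large and then $\delta$ small, we obtain:
\[
r^{d+1}\Lambda(nr)=\int_{\g_R}\prod_e\frac{\hat a(r\xi_e)}{\xi_e}\,\mathrm d\mu+O(e^{-2n}\kappa_n).
\]
Lemma \ref{Laplace} applies with $f_n(x)=-\log(1-ix)+\log\hat a(r(1-ix))$, as the second term is $O(1/n)$ in $C^5$. Here $e^{f_n(0)}=\hat a(r)$ and $-f_n''(0)=\hat a(r)^2$. So the integral is asymptotic to $\kappa_n\hat a(r)^{d+1}$, whose modulus is at least $e^{-n}\kappa_n$.
\end{proof}

For $\rho\ge0$ and odd $l$ we put $r_l=\rho+i\pi l/n$. Then $M(r_{\pm1})=|M(r_1)|e^{\mp i\pi\tau(\rho)}$, where:
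\[
\tau(\rho)=\frac{d+1}\pi\arctan\frac{\sin(\pi/n)}{e^\rho-\cos(\pi/n)}-\frac{n-1}n.
\]
This function is strictly decreasing and is negative for large $\rho$. Its initial value is exactly half the degree given by reciprocity:
\begin{equation}\label{TauZero}
\tau(0)=(d+1)\frac{n-1}{2n}-\frac{n-1}n=D.
\end{equation}

\begin{prop}\label{Dense}
For every sequence $\rho=\rho(n)\ge0$ tending to $0$ we have:
\[
E(-e^{-n\rho})=2\kappa_n|M(r_1)|\left(\cos\pi\tau(\rho)+o(1)\right).
\]
\end{prop}

\begin{proof}
Take $\delta$ from Proposition \ref{LambdaProp}. By passing to subsequences it suffices to treat two cases. In both we use $|\sinh(r_l/2)|^2=\sinh^2(\rho/2)+\sin^2(\pi l/2n)$.

\emph{The case $\rho\le\delta/\sqrt n$.} Since $H(-1)=\dots=H(1-n)=0$, for $\Re s>0$ the function $e^{-ns/2}E(e^{-s})$ is the sum of $H(u-n/2)e^{-su}$ over all $u\ge0$ in $n/2+\mathbb Z$. The term $u=0$ vanishes if it is present. Poisson summation, with symmetric partial sums, gives:
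\[
E(-e^{-n\rho})=\sum_{l\text{ odd}}e^{n^2r_l/2}\Lambda(nr_l),
\]
and this extends to $\rho=0$ by continuity. By Proposition \ref{LambdaProp}, the terms with $|r_l|\le4\delta/\sqrt n$ equal $\kappa_nM(r_l)(1+o(1))$. Among them, those with $|l|\ge3$ are negligible, because $|M(r_l)/M(r_1)|\le(1+c/n)^{-(d+1)/2}$.

For the other terms, let $\mathfrak m$ be the maximum of $|\Lambda|$ on the circle $|s|=s_0=4\delta\sqrt n$. The coefficient of $s^{-j}$ in $\Lambda$ is at most $\mathfrak ms_0^j$ in modulus. The powers $j\ge2$ therefore contribute at most $e^{n^2\rho/2}d\,\mathfrak ms_0^2\sum_l(\pi l)^{-2}$. The coefficient of $s^{-1}$ is $H(-n/2)$. It vanishes for even $n$, while for odd $n$ the factors $e^{n^2r_l/2}$ alternate in sign. So it contributes $O(e^{n^2\rho/2}\mathfrak ms_0)$. Finally, $\mathfrak m\le2\kappa_n(3\delta/\sqrt n)^{-d-1}$ by Proposition \ref{LambdaProp}, whereas $|M(r_1)|\ge e^{n^2\rho/2}(2\delta/\sqrt n)^{-d-1}$. Thus only $l=\pm1$ matter.

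\emph{The case $\rho\ge\delta/\sqrt n$.} For an integer matrix $X$, the integral of $\exp(i\sum X_e\psi_e)$ over $\Gamma$ is $(-1)^t$ if all line sums of $X$ equal $t$, and is $0$ if they are not all equal. Hence:
\[
E(-e^{-n\rho})=\int_\Gamma\prod_e\left(1-e^{-\rho+i\psi_e}\right)^{-1}\mathrm d\mu.
\]
The integrand has modulus $(1-e^{-\rho})^{-n^2}e^{-\mathcal E}$. For $l=O(\rho\sqrt n)$ we have:
\begin{equation}\label{Saddles}
|M(r_l)|=M(\rho)e^{-(d+1)W(\pi l/n)}=M(\rho)\exp\left(-(1+o(1))\frac{\pi^2l^2}{2\rho^2}\right).
\end{equation}
In particular $|M(r_1)|\ge M(\rho)e^{-5n/\delta^2}$. By Lemma \ref{Tails}, the region $\mathcal E>Kn$ contributes at most $C^ne^{-Kn/2}\kappa_nM(\rho)$ in absolute value. We fix $K$ so large that this is negligible.

If $\mathcal E\le Kn$ then all $W(\psi_e)\le3K$. So the representatives $\psi_e\in(-\pi,\pi]$ are $O(\rho)$, and $\sum\psi_e^2\le R^2\rho^2n$ for some constant $R\ge\max(2,\pi/\delta)$. As $\rho\to0$, the relations $\psi_{ij}=\psi_{i1}+\psi_{1j}-\psi_{11}$ hold in $\mathbb R$. Therefore $\psi_e=-\pi l/n+\rho\eta_e$, with $l$ odd, $\pi|l|\le R\rho\sqrt n$ and $\eta\in\g_R$. Distinct such pairs $(l,\eta)$ give distinct points of $\Gamma$, so we may integrate over all of them.

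For each $l$ we apply Lemma \ref{Laplace} to $f_n(x)=F(r_l/\rho-ix)$, where $F(u)=-\log((1-e^{-\rho u})/\rho)$. Its hypotheses hold uniformly in $l$, because $F(u)\to-\log u$ locally uniformly in $\Re u>0$, $F$ is real on the positive axis, and $r_l/\rho=1+O(n^{-1/2})$. As $-f_n''(0)=\rho^2e^{-r_l}/(1-e^{-r_l})^2$, the contribution of $l$ is $\kappa_nM(r_l)(1+o(1))$. By (\ref{Saddles}) and $\rho\to0$, the sum over $|l|\ge3$ is $o(\kappa_n|M(r_1)|)$.
\end{proof}

\subsection{Counting the real roots}

\begin{proof}[Proof of Theorem \ref{Mainh}]
Take $\varepsilon<1$ from Proposition \ref{Sparse}. By Theorem \ref{CMthm}, uniformly for $\lambda=t/n\ge\varepsilon/4$:
\begin{equation}\label{Ell}
\ell(t)=n\log(1+1/\lambda)-\frac{3+4\lambda}{2\lambda(1+\lambda)}+o(1).
\end{equation}
For large $n$ the explicit part decreases in $\lambda$. Together with Proposition \ref{Sparse} this gives:
\begin{equation}\label{Mono}
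\ell(t')\le\ell(t)+o(1),\quad\text{uniformly for }0\le t\le t'.
\end{equation}

Let $k_1=\lfloor\varepsilon n/2\rfloor$. We put $x_0=0$, and $x_k=\exp(-\frac12(\ell(k-1)+\ell(k)))$ for $1\le k\le k_1$. For $k_1<k\le D$ we put $x_k=e^{-n\rho_k}$, where $\tau(\rho_k)=k$. By (\ref{TauZero}), $x_D=1$. We claim that $(-1)^kE(-x_k)>0$ for all $k$. This is clear for $k=0$, and there are three further ranges.

\emph{Large $k$.} Proposition \ref{Dense} holds for every sequence, so there is $\rho_*>0$ such that its error term is at most $\frac12$ for all $\rho\le\rho_*$ and all large $n$. Since $\tau(\rho)\le n/(e^\rho-1)$, there is a constant $K\ge1$ such that $\rho_k\le\rho_*$ for $k>Kn$. This proves the claim for these $k$.

\emph{Small $k$.} Let $1\le k\le k_1$ and $y_t=H(t)x_k^t$. By Proposition \ref{Sparse} and (\ref{Mono}), $y_{t+1}\le y_t/4$ for $t\ge k$, and $y_t\le y_{t+1}/4$ for $t<k$. Hence $\sum_{t\ne k}y_t\le\frac23y_k$, and the claim follows.

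\emph{Intermediate $k$.} Let $k_1<k\le Kn$, $\lambda=k/n$ and $A=\lambda(1+\lambda)$. On compact subsets of $(0,\infty)$ we have $\tau(\rho)=(n-2)/(e^\rho-1)-1+O(1/n)$. Solving for $\rho_k$ gives:
\[
n\rho_k=n\log(1+1/\lambda)-(1+2\lambda)/A+O(1/n).
\]
With $y_t$ as before, (\ref{Ell}) gives for each fixed $j\in\mathbb Z$, uniformly in $k$:
\begin{equation}\label{Theta}
\log(y_{k+j+1}/y_{k+j})=\ell(k+j)+\log x_k=-(j+\tfrac12)/A+o(1).
\end{equation}
By (\ref{Mono}) and the cases $j=0,-1$, the ratios $y_{k+j}/y_k$ decay geometrically in $|j|$, uniformly in $n$ and $k$. Therefore:
\[
(-1)^kE(-x_k)/y_k=\sum_{j\in\mathbb Z}(-1)^je^{-j^2/(2A)}+o(1).
\]
By Jacobi's triple product the sum is $\prod_{j\ge1}(1-q^{2j})(1-q^{2j-1})^2$ with $q=e^{-1/(2A)}$. It is bounded below by a positive constant, as $A$ is bounded. This proves the claim.

The $x_k$ increase for $k\le k_1$ by Proposition \ref{Sparse}, and for $k>k_1$ because $\tau$ decreases. Moreover, $\log x_{k_1}\le-\ell(k_1)-2<\log x_{k_1+1}$ by (\ref{Theta}) with $j=-1$. Thus $h_n^*$ has $D$ distinct roots in $(-1,0)$. By Proposition \ref{Recip} their reciprocals are also roots, and these $2D$ roots are all of them.

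Strict log-concavity follows from Newton's inequalities. Finally, $h_n^*$ is a product of $D$ factors $(z+x)(z+1/x)=(1+z)^2+(x+1/x-2)z$ with $0<x<1$, which gives $\gamma$-positivity.
\end{proof}

\end{document}
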